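\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{theorem}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theorembodyfont{\rm}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newenvironment{pf}{\par\noindent\textbf{Proof.}}{\hfill$\square$\par\medskip}

\begin{document}
\title{From continued fractions to the exact rate of convergence of Zagier's sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bengoechea proved Zagier's conjecture that his sums of powers of quadratic polynomials of discriminant $D$ converge exponentially. We find the best possible exponent $\lambda_D$ for every $D$: the $n$-th largest value of the polynomials is at most $D^2e^{-\lambda_Dn}$ at every real point, and at some point it is at least $(4D)^{-2}e^{-\lambda_Dn}$ for all $n$. In Zagier's original case $\lambda_5=\log(1+\sqrt2)$. For a set of discriminants of density one we give a closed formula for $\lambda_D$ and an explicit quadratic irrationality at which the convergence is slowest, and we show that this formula has infinitely many exceptions. We also determine the rate at almost every point, the set of all rates, and the asymptotic behaviour of $\lambda_D$.
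\end{abstract}

\section{Introduction}

Let $D$ be a positive non-square discriminant and $\Q_D$ the set of polynomials $Q(X)=aX^2+bX+c$ with $a,b,c\in\mathbb Z$ and $b^2-4ac=D$. We write $Q=[a,b,c]$. In \cite{Z99}, Zagier introduced the sums
$$
A_{k,D}(x)=\sum_{Q\in\Q_D\langle x\rangle}Q(x)^{k-1},\qquad
\Q_D\langle x\rangle=\{Q\in\Q_D\mid a<0<Q(x)\}\qquad(x\in\mathbb R).
$$
He showed that $A_{2,D}$ and $A_{4,D}$ are constant, for instance $A_{2,5}(x)=2$, and he related $A_{k,D}$ to modular forms of weight $2k$. On the basis of numerical experiments he conjectured that the summands are governed by the continued fraction of $x$ and decay exponentially. This was proved by Bengoechea \cite{B}; see also Jameson \cite{Ja}. Call $Q$ \emph{simple} if $a>0>c$, and let $s_D$ be the number of simple elements of $\Q_D$.

\begin{thm}[Bengoechea]\label{Beng}
The set $\Q_D\langle x\rangle$ is in bijection with an explicit set of pairs, each consisting of a simple form and a step of the continued fraction of $x$. The sum $A_{k,D}(x)$ converges exponentially, and it has finitely many terms exactly when $x$ is rational.
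\end{thm}

Our aim is to find the exact exponent. Let
$$
t_1(x)\geq t_2(x)\geq t_3(x)\geq\cdots
$$
be the numbers $Q(x)$, $Q\in\Q_D\langle x\rangle$, in decreasing order, followed by zeros if $x$ is rational. We call them the \emph{terms} at $x$, and we say that $x$ has \emph{rate} $\lambda$ if $-\frac1n\log t_n(x)\to\lambda$. The proof of Theorem \ref{Beng} gives $t_n(x)\ll_D e^{-\lambda n}$ with
\begin{equation}\label{old}
\lambda=\frac{2}{s_D}\log\frac{1+\sqrt5}2 .
\end{equation}
Grozev and Safaei \cite{GrS} recently extended the convergence to weighted sums, again with an estimate per step of the continued fraction.

For $D=5$ the exponent \eqref{old} is $0.481\ldots$, while almost every $x$ turns out to have rate $1.709\ldots$. The slowest convergence occurs at $x=\sqrt2-1$, where the first terms are as follows.
\begin{center}
\begin{tabular}{c|c||c|c}
$Q$&$Q(x)$&$Q$&$Q(x)$\\ \hline
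$[-1,1,1]$&$3x=1.242641$&$[-1,-1,1]$&$x=0.414214$\\
$[-5,5,-1]$&$3x^3=0.213203$&$[-1,3,-1]$&$x^3=0.071068$\\
$[-31,25,-5]$&$3x^5=0.036580$&$[-11,7,-1]$&$x^5=0.012193$
\end{tabular}
\end{center}
The optimal exponent is $\lambda_5=\log(1+\sqrt2)=0.881\ldots$.

For general $D$, put
\begin{equation}\label{lambda}
\Phi(r)=\sum_{\substack{Q\in\Q_D\\ Q\text{ simple}}}\sgn Q(r),\qquad
\frac1{\lambda_D}=\sup\ \frac{\Phi(\xi_1)+\dots+\Phi(\xi_l)}{2\log(\xi_1\cdots\xi_l)},
\end{equation}
where $(\xi_1,\dots,\xi_l)$ runs over the cycles of complete quotients of all periodic continued fractions. In the third section we prove that
$$
t_n(x)\leq D^2e^{-\lambda_Dn}\qquad\text{for all $x\in\mathbb R$ and $n\geq1$,}
$$
and that some $x$ satisfies $t_n(x)\geq(4D)^{-2}e^{-\lambda_Dn}$ for all $n$ (Theorem \ref{main}). The finite rates that occur are exactly the numbers $\geq\lambda_D$. Almost every $x$ has the same rate $\bar\lambda_D$, which for fundamental $D$ equals $\zeta(2)/(\sqrt D\,L(1,\chi_D))$ (Theorem \ref{typical}).

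In the fourth section we solve the extremal problem \eqref{lambda} for almost all $D$. Let $\Omega_D$ be the finite set of roots $\omega>1$ of elements of $\Q_D$ whose conjugate lies in $(-1,0)$. The integers $\lfloor\omega\rfloor$ are the partial quotients in the periods of discriminant $D$. We prove that for all but $O(X/(\log X)^{1/40})$ discriminants $D\leq X$,
\begin{equation}\label{formula}
\lambda_D=\min_{\substack{m\in\mathbb Z\\ D^{1/3}\leq m\leq\sqrt D+1}}\
\frac{\log\frac{m+\sqrt{m^2-4}}2}{\sum_{\omega\in\Omega_D}\min(\lfloor\omega\rfloor,\,m-1)},
\end{equation}
and the convergence is slowest at $x=\frac12(m+\sqrt{m^2-4})$ for a minimizing $m$ (Theorem \ref{closed}).

The fifth section gives an asymptotic version of \eqref{formula} with no exceptional discriminants. It also shows that a zero-free half-plane for Dirichlet $L$-functions, which is the main result of the preprint \cite{O}, implies $\lambda_D\sim\bar\lambda_D\sim(\log D)/s_D$. Then \eqref{old} is too small by a factor of order $\log D$. In the last section we prove that \eqref{formula} itself fails for infinitely many $D$. We do not know whether the supremum in \eqref{lambda} is attained for every $D$.

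Geometrically, the terms at $x$ correspond to the geodesics of discriminant $D$ that cross the vertical line above $x$. Intersections of modular geodesics were studied by Rickards \cite{R}, and Jung and Sardari \cite{JS} counted the intersections with a given geodesic segment as $D\to\infty$. Here we have to maximize over all geodesics, including those that go far into the cusp. For almost all $D$ the maximum comes from such a geodesic.

\section{Reduction theory and the number of terms}

In this section we read off from the continued fraction of $x$, with bounded error, how many terms exceed a given size.

We identify $Q$ with the form $Q(X,Y)=Y^2Q(X/Y)$. It has a sign at each point of $\mathbb P^1(\mathbb R)$, which is nonzero on $\mathbb P^1(\mathbb Q)$. The group $\Gamma=\mathrm{PGL}(2,\mathbb Z)$ permutes $\Q_D$ by substitution, compatibly with these signs. We denote
$$
w_Q=\frac{-b-\sqrt D}{2a},\qquad w'_Q=\frac{-b+\sqrt D}{2a},
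$$
so $Q$ is simple if and only if $w_Q<0<w'_Q$, and in that case $w'_Q<\sqrt D/a$. If $\tau$ is the divisor function, then
$$
s:=s_D=\sum_{|b|<\sqrt D,\ b\equiv D\,(2)}\tau\Big(\frac{D-b^2}4\Big)\ll_\epsilon D^{1/2+\epsilon}.
$$

For $r>0$ we have $\Phi(r)=\sum\sgn(r-w'_Q)$, summed over the simple forms. So $\Phi$ is nondecreasing and $\Phi(r)=s$ for $r\geq\sqrt D$. The involution $[a,b,c]\mapsto[-c,-b,-a]$ shows that $\Phi(1)=0$. Hence, away from its jumps,
\begin{equation}\label{Phi}
\Phi(r)=2\,\#\{Q\text{ simple}\mid 1<w'_Q<r\}\qquad(r\geq1).
\end{equation}
Translating $w_Q$ into $(-1,0)$, we see that the roots $w'_Q>1$ of the simple forms are the numbers $\omega-j$ with $\omega\in\Omega_D$ and $0\leq j<\lfloor\omega\rfloor$. In particular, for integers $m\geq1$,
\begin{equation}\label{Phim}
\Phi(m)=2\sum_{\omega\in\Omega_D}\min(\lfloor\omega\rfloor,m-1).
\end{equation}

For an irrational $x=[n_0,n_1,\dots]$, let $x_i=[n_i,n_{i+1},\dots]$ be the complete quotients and $v_i=p_i/q_i$ the convergents, with $v_{-1}=1/0=\infty$. Some $\gamma_i\in\Gamma$ sends $v_{i-2},v_{i-1},x$ to $0,\infty,x_i$. The numbers $\delta_i=|q_{i-1}x-p_{i-1}|$ satisfy
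\begin{equation}\label{delta}
1/\delta_i=x_1\cdots x_i=q_{i-1}x_i+q_{i-2},\qquad q_i<1/\delta_i<2q_i\qquad(i\geq1).
\end{equation}
We put
$$
\Sigma_l(x)=\Phi(x_1)+\dots+\Phi(x_l),\qquad N(v)=\#\Q_D\langle v\rangle\quad(v\in\mathbb Q).
$$
If $(u,v)$ is $\Gamma$-equivalent to $(0,\infty)$, exactly $s$ forms satisfy $Q(u)<0<Q(v)$. So only finitely many forms have different signs at two given points of $\mathbb P^1(\mathbb Q)$. In particular $N$ is finite, and
\begin{equation}\label{step}
N(v_0)=s,\qquad |N(v_i)-N(v_{i-1})|\leq s\qquad(i\geq1).
\end{equation}

The next lemma contains the analogues for $k=1$ of Zagier's functional equation and of the identities in \cite[\S4]{B}.

\begin{lem}\label{cocycle}
The function $N$ is even and $1$-periodic, and $N(1/r)=N(r)+\Phi(r)$ for rational $r>0$. For irrational $x$ and $l\geq1$,
\begin{equation}\label{telescope}
\Sigma_l(x)=\sum_{Q\in\Q_D\langle v_{l-1}\rangle}\sgn Q(x).
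\end{equation}
\end{lem}

\begin{pf}
The action of $\Gamma$ shows that $N$ is even and periodic, and that $N(1/r)$ counts the forms with $Q(0)<0<Q(r)$. In $N(1/r)-N(r)$ the forms that are negative at both $0$ and $\infty$ cancel. There remain the simple $Q$ with $Q(r)>0$, counted positively, and the simple $Q$ with $-Q(r)>0$, counted negatively. The total is $\Phi(r)$.

For $u,v\in\mathbb P^1(\mathbb Q)$, the symmetry $Q\mapsto-Q$ gives
$$
C(u,v):=\sum_{Q(u)<0<Q(v)}\sgn Q(x)=\frac14\sum_{Q\in\Q_D}\big(\sgn Q(v)-\sgn Q(u)\big)\sgn Q(x).
$$
Hence $C(\infty,v_{l-1})=\sum_{i=1}^lC(v_{i-2},v_{i-1})$. Applying $\gamma_i$ we find $C(v_{i-2},v_{i-1})=\Phi(x_i)$.
\end{pf}

\begin{lem}\label{small}
If $Q\in\Q_D$, $p,q\in\mathbb Z$ and $Q(p,q)<0<Q(x)$, then $Q(x)\leq\frac D4(qx-p)^2$.
\end{lem}

\begin{pf}
The real form $Q(pX+xY,qX+Y)$ has discriminant $D(qx-p)^2$. Its outer coefficients are $Q(p,q)\leq-1$ and $Q(x)$, so its discriminant is at least $4Q(x)$.
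\end{pf}

\begin{prop}\label{count}
Let $x$ be irrational and $l\geq1$.

{\rm(i)} At least $N(v_{l-1})-s\geq\Sigma_l(x)-s$ terms at $x$ are $\geq q_l^{-2}$.

{\rm(ii)} At most $\Sigma_l(x)+s$ terms at $x$ are $>\frac D4q_l^{-2}$.
\end{prop}

\begin{pf}
All but at most $s$ elements of $\Q_D\langle v_{l-1}\rangle$ are positive at $v_l$. Such an element is concave and is $\geq q_l^{-2}$ at both $v_{l-1}$ and $v_l$, hence also at $x$, which lies between them. With \eqref{telescope} this gives (i).

In particular at most $s$ elements of $\Q_D\langle v_{l-1}\rangle$ are negative at $x$. By \eqref{telescope}, at most $\Sigma_l(x)+s$ of them are positive at $x$. Every other element of $\Q_D\langle x\rangle$ is negative at $v_{l-1}$, and so satisfies $Q(x)\leq\frac D4\delta_l^2<\frac D4q_l^{-2}$ by Lemma \ref{small}.
\end{pf}

\begin{coro}\label{rate}
Let $\mu>0$. If $\Sigma_l(x)\sim2\mu\log q_l$, then $x$ has rate $1/\mu$. If $\Sigma_l(x)=2\mu\log q_l+O(1)$, then $t_n(x)\asymp e^{-n/\mu}$.
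\end{coro}

\begin{pf}
The sequence $\Sigma_l(x)$ tends to infinity with steps of size at most $s$. So for large $n$ there are $l,l'$ with $n+s\leq\Sigma_l(x)\leq n+2s$ and $n-3s\leq\Sigma_{l'}(x)<n-s$. Proposition \ref{count} gives $q_l^{-2}\leq t_n(x)\leq\frac D4q_{l'}^{-2}$.
\end{pf}

\section{Combining two continued fractions: the optimal rate}

We call $\xi=[n_0,n_1,\dots]$ \emph{periodic} if the sequence $n_1,n_2,\dots$ is periodic. If $l$ is a period, we put
$$
\mu(\xi)=\frac{\Sigma_l(\xi)}{2\log(\xi_1\cdots\xi_l)},\qquad \mu_D=\sup_\xi\mu(\xi)=\frac1{\lambda_D}.
$$
We have $0<\mu_D<\infty$, because $\Phi\leq s$ with equality on $[\sqrt D,\infty)$, and $\xi_i\xi_{i+1}>2$. By Corollary \ref{rate}, $t_n(\xi)\asymp e^{-n/\mu(\xi)}$ whenever $\mu(\xi)>0$.

The second part of the next proposition uses a compactness argument of a kind familiar in ergodic optimization (see \cite{Je} for a survey).

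\begin{prop}\label{Nbound}
{\rm(i)} Every fraction $p/q$ satisfies $N(p/q)\leq\mu_D\log(4Dq^2)$.

{\rm(ii)} There is an irrational number $x^*$ whose convergents satisfy $N(v_{j-1})\geq2\mu_D\log q_j$ for all $j\geq1$.
\end{prop}

\begin{pf}
(i) We may assume that $p/q$ is in lowest terms and lies in $[0,\frac12]$. Write $p/q=[0,n_1,\dots,n_l]$ with $l\geq0$, and with $n_1,n_l\geq2$ if $l\geq1$. Put
$$
m=\lceil\sqrt D\,\rceil,\qquad \xi=[0,\overline{n_1,\dots,n_l,m}].
$$
For $\xi$ we have $v_l=p/q$, $m<\xi_{l+1}<m+\frac12$ and $q_{l-1}\leq q/2$. So \eqref{delta} gives
$$
\sqrt D\,q<1/\delta_{l+1}<(m+1)q<2\sqrt D\,q .
$$
Let $Q\in\Q_D\langle p/q\rangle$. Since $Q(p/q)\geq q^{-2}$ and $|Q'|\leq\sqrt D$ between the roots, both roots are at distance at least $1/(\sqrt Dq^2)$ from $p/q$. This exceeds $|\xi-p/q|=\delta_{l+1}/q$, so $Q(\xi)>0$. Now \eqref{telescope} yields
$$
N(p/q)=\Sigma_{l+1}(\xi)\leq2\mu_D\log(1/\delta_{l+1})\leq\mu_D\log(4Dq^2).
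$$

(ii) For periodic $\xi$, the sequence $\Sigma_j(\xi)-2\mu(\xi)\log(\xi_1\cdots\xi_j)$, $j\geq0$, is periodic. Suppose that it is smallest at $j=j_0$, and replace $\xi$ by the fractional part of $\xi_{j_0}$. This preserves $\mu(\xi)$ and makes the sequence nonnegative. By \eqref{delta}, \eqref{step} and \eqref{telescope}, we then have
$$
js\geq N(v_{j-1})\geq\Sigma_j(\xi)\geq2\mu(\xi)\log q_j\qquad(j\geq1).
$$
Take a sequence of such $\xi$ with $\mu(\xi)\to\mu_D$. For each $j$ the denominator $q_j$ stays bounded. So along a subsequence every partial quotient is eventually constant, and the limit $x^*$ has the required property.
\end{pf}

\begin{thm}\label{main}
For every positive non-square discriminant $D$ and every $n\geq1$,
$$
(4D)^{-2}\,e^{-\lambda_Dn}\ \leq\ t_n(x^*)\ \leq\ \sup_{x\in\mathbb R}t_n(x)\ \leq\ D^2\,e^{-\lambda_Dn}.
$$
\end{thm}

\begin{pf}
Suppose that $t=t_n(x)>0$. As $t\leq D/4$, the number $T=\sqrt{D/(4t)}$ is at least $1$. Dirichlet's theorem gives integers $p,q$ with $1\leq q\leq T$ and $|qx-p|<1/T$. By Lemma \ref{small}, each $Q\in\Q_D\langle x\rangle$ with $Q(x)\geq t$ is positive at $p/q$. Therefore
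$$
n\leq N(p/q)\leq\mu_D\log(4DT^2)=\mu_D\log(D^2/t),
$$
which is the upper bound.

For $x^*$, let $j$ be the least index with $N(v_{j-1})\geq n+s$. By \eqref{step}, $N(v_{j-1})\leq n+2s$. Propositions \ref{count}(i) and \ref{Nbound}(ii) give $t_n(x^*)\geq q_j^{-2}\geq e^{-\lambda_D(n+2s)}$. Finally $\lambda_Ds=\lambda_DN(0)\leq\log(4D)$.
\end{pf}

\begin{coro}
For real $k>1$, $x\in\mathbb R$ and $n\geq0$,
$$
0\leq A_{k,D}(x)-\sum_{j\leq n}t_j(x)^{k-1}\leq\frac{D^{2k-2}}{e^{(k-1)\lambda_D}-1}\,e^{-(k-1)\lambda_Dn}.
$$
At $x=x^*$, any choice of $n$ summands leaves an error of at least $(16D^4)^{1-k}$ times the right hand side.
\end{coro}

\begin{rem}\label{compute}
Given $T\geq1$, apply Proposition \ref{Nbound} with $q_{j-1}\leq T<q_j$. This gives
$$
2\log T\leq\lambda_D\max_{0\leq p<q\leq T}N(p/q)\leq2\log T+\log(4D),
$$
so $\lambda_D$ can be computed to any prescribed accuracy.
\end{rem}

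We turn to the other rates. Put
$$
\Lambda_D=\sum_{\omega\in\Omega_D}\log\omega,\qquad \bar\mu_D=\frac{12}{\pi^2}\Lambda_D,\qquad\bar\lambda_D=\frac1{\bar\mu_D}.
$$
By classical reduction theory, $\Lambda_D$ is the sum of class number times regulator over the quadratic orders containing the order of discriminant $D$. For fundamental $D$ it equals $\frac12\sqrt D\,L(1,\chi_D)$.

\begin{thm}\label{typical}
Almost every $x$ has rate $\bar\lambda_D$. A real number $\lambda$ is the rate of some $x$ if and only if $\lambda\geq\lambda_D$.
\end{thm}

\begin{pf}
The map $x_i\mapsto x_{i+1}$ is ergodic for the Gauss measure $dr/(r(r+1)\log2)$ on $(1,\infty)$, and the mean of $\log r$ is $\pi^2/(12\log2)$. By \eqref{Phi}, the mean of $\Phi$ is
$$
\frac2{\log2}\sum_{\omega\in\Omega_D}\ \sum_{0\leq j<\lfloor\omega\rfloor}\log\Big(1+\frac1{\omega-j}\Big)
=\frac2{\log2}\sum_{\omega\in\Omega_D}\log\frac{1+\omega}{1+\{\omega\}}=\frac{2\Lambda_D}{\log2},
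$$
since $\omega\mapsto1/\{\omega\}$ permutes $\Omega_D$. The first statement follows from the ergodic theorem and Corollary \ref{rate}.

By Theorem \ref{main}, every rate is at least $\lambda_D$. Conversely, let $\alpha\geq0$, and let $n_j,v_j,q_j$ refer to $x^*$. Proposition \ref{Nbound} and \eqref{step} give $N(v_j)=2\mu_D\log q_j+O(1)$ and $\log q_j\asymp j$. Consider
$$
y=[0,B_1,B_2,\dots],\qquad B_j=(n_1,\dots,n_j,\lceil\sqrt D\,q_j^\alpha\rceil).
$$
As in the proof of Proposition \ref{Nbound}(i), the block $B_j$ contributes $N(v_j)$ to $\sum\Phi(y_i)$ and $(1+\alpha)\log q_j+O(1)$ to $\sum\log y_i$. Both contributions are $\asymp j$, while the earlier blocks together contribute $\asymp j^2$. By Corollary \ref{rate}, $y$ has rate $(1+\alpha)\lambda_D$.
\end{pf}

To bound $\mu_D$ from above we use the nearest integer continued fraction. Let $\|x\|$ be the distance from $x$ to $\mathbb Z$. For $x=p/q\notin\mathbb Z$ in lowest terms put $r_1=1/\|x\|$ and $r_{j+1}=1/\|r_j\|$, stopping when $r_l$ is an integer. Then $r_j\geq2$, and $r_j=m_j\pm1/r_{j+1}$ for $j<l$, where $m_j$ is an integer nearest to $r_j$. By Lemma \ref{cocycle},
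$$
q=r_1\cdots r_l,\qquad N(p/q)=s+\Phi(r_1)+\dots+\Phi(r_l).
$$
To bound $\mu_D$ from below we use the periodic numbers
$$
\theta_m=\frac{m+\sqrt{m^2+4}}2=[\overline{m}],\qquad
\eta_m=\frac{m+\sqrt{m^2-4}}2=[m-1,\overline{1,m-2}],
$$
defined for $m\geq1$ and $m\geq3$ respectively.

\begin{lem}\label{tools}
{\rm(i)} If the sums $\sum_j(\Phi(r_j)-2\mu\log r_j)$ are bounded above independently of $p/q$, then $\mu_D\leq\mu$. In particular $\mu_D\leq\sup_{r\geq2}\Phi(r)/(2\log r)$.

{\rm(ii)} For $\xi=\theta_m$ and for $\xi=\eta_m$ we have $\mu(\xi)=\Phi(\xi)/(2\log\xi)$.
\end{lem}

\begin{pf}
(i) The convergents of $x^*$ satisfy $2\mu_D\log q_j\leq N(v_j)\leq2\mu\log q_j+O(1)$.

(ii) This is clear for $\theta_m$. For $\xi=\eta_m$ we have $v_1=m$ and $\xi_1\xi_2=1/(m-\xi)=\xi$. The map $z\mapsto1/(m-z)$ sends $\infty,m,\xi$ to $0,\infty,\xi$, so \eqref{telescope} gives $\Sigma_2(\xi)=\Phi(\xi)$.
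\end{pf}

\begin{coro}
We have $\lambda_5=\log(1+\sqrt2)$, and this is the rate of $\sqrt2-1$.
\end{coro}

\begin{pf}
The simple forms are $[1,\pm1,-1]$, so $\Phi=2$ on $[2,\infty)$. For $\theta=\theta_2=1+\sqrt2$ we get $\mu(\theta)=1/\log\theta$. By Lemma \ref{tools}(i) it remains to show $q\gg\theta^l$, which is Dupr\'e's bound \cite{Dup}. For $j<l$ we have $r_j\geq2+1/r_{j+1}$, hence
$$
r_j\Big(1+\frac1{\theta r_j}\Big)\geq\theta\Big(1+\frac1{\theta r_{j+1}}\Big).
$$
The product of these inequalities gives the claim.
\end{pf}

\section{Quadratic congruences and a closed formula}

Put $Y=D^{1/3}$, assume $Y\geq4$, and define
$$
\mu^*=\max_{m\in\mathbb Z,\ m\geq Y}\frac{\Phi(m)}{2\log\eta_m},\qquad F(r)=\Phi(r)-2\mu^*\log r .
$$
The maximum is attained with $m\leq\sqrt D+1$, so by \eqref{Phim} the formula \eqref{formula} says that $\mu_D=\mu^*$. We have $\mu^*\leq s/2$, and $\Phi(r)\leq\Phi(\lceil r\rceil)\leq2\mu^*\log(r+1)$ for $r\geq Y$. Hence
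\begin{equation}\label{Flarge}
F(r)\leq s/Y\qquad(r\geq Y).
\end{equation}
We first give a criterion for a single discriminant, and then show that it is almost always satisfied.

\begin{prop}\label{criterion}
Suppose that

{\rm(a)} $\|\sqrt D\|>8D^{-1/6}$,

{\rm(b)} $F(r)\leq-2s/Y$ for $2\leq r\leq Y+1$.

\noindent Then $\mu_D=\mu^*=\mu(\eta_m)$ for every $m$ at which the maximum defining $\mu^*$ is attained.
\end{prop}

\begin{pf}
Let $m\geq Y$ be an integer. If a simple form $[a,b,c]$ had $|w'_Q-m|\leq2/Y$, then $a<\sqrt D/w'_Q<2\sqrt D/Y$ and
$$
|\sqrt D-(2am+b)|=2a\,|w'_Q-m|<8\sqrt D/Y^2=8D^{-1/6},
$$
contrary to (a). So $\Phi$ is constant on $[m-2/Y,m+2/Y]$. This interval contains $\eta_m$, so $\mu(\eta_m)=\Phi(m)/(2\log\eta_m)$. It remains to prove $\mu_D\leq\mu^*$.

Consider the sequence $r_1,\dots,r_l$ of a rational number, and call $r_j$ \emph{large} if $r_j>Y+1$. Suppose that $r_j$ and $r_{j+1}$ are both large. Write $m=m_j$, $\eta=\eta_m$ and $r_j=m-z$, so that $z=\pm1/r_{j+1}$. Then $\Phi(r_j)=\Phi(m)\leq2\mu^*\log\eta$. Since $m=\eta+1/\eta$, we have the identity
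$$
(m-z)^2-1-\eta^2(1-z^2)=m\eta\,(z-1/\eta)^2 .
$$
It shows that $\eta^2(1-r_{j+1}^{-2})\leq r_j^2(1-r_j^{-2})$, and therefore
$$
F(r_j)\leq\mu^*\log(1-r_j^{-2})-\mu^*\log(1-r_{j+1}^{-2}).
$$
Sum this over a maximal run of consecutive large elements, using \eqref{Flarge} for the last one. The sum of $F$ over the run is at most $-\mu^*\log(1-Y^{-2})+s/Y\leq2s/Y$. Each run, except possibly the final one, is followed by an element that is not large, and (b) applies to all such elements. So $\sum_jF(r_j)\leq2s/Y$, and Lemma \ref{tools}(i) concludes the proof.
\end{pf}

To verify (b) we compare $\Phi$ with a count of solutions of quadratic congruences. Let $\mathcal B_a$ be the set of $b$ modulo $2a$ with $b^2\equiv D\pmod{4a}$, and put
$$
\rho(a)=\#\mathcal B_a,\qquad R(u)=\sum_{a\leq u}\rho(a),\qquad
\Psi(r)=\sqrt D\int_{\sqrt D/r}^{\sqrt D}R(u)\,\frac{du}{u^2}.
$$
With $\psi(t)=\{t\}-\frac12$ and $w_{a,b}=(-b+\sqrt D)/(2a)$, we also put
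$$
\Delta=\sup_{A\leq\sqrt D,\ y\in\mathbb R}\Big|\sum_{a\leq A}\sum_{b\in\mathcal B_a}\psi(y-w_{a,b})\Big|\ \leq\ \tfrac12R(\sqrt D).
$$

\begin{lem}\label{PhiPsi}
For every $D$ and every $r\geq1$ we have $|\Phi(r)-2\Psi(r)|\leq8\Delta$. For $u\leq\sqrt D$ we have $R(u)\leq2us/\sqrt D$.
\end{lem}

\begin{pf}
Fix $a>0$ and a class $b\in\mathcal B_a$. The roots $w'_Q$ of the corresponding forms run over $w_{a,b}+\mathbb Z$, and $Q$ is simple when $0<w'_Q<\sqrt D/a$. If $a\leq u\leq\sqrt D$, this gives at least $\lfloor\sqrt D/a\rfloor\geq\sqrt D/(2u)$ simple forms, which proves the second statement.

For the first we may assume $r$ rational, as $\Phi$ is monotonic and $\Psi$ is continuous. For $a<\sqrt D$ put $y_a=\min(r,\sqrt D/a)$. By \eqref{Phi},
$$
\tfrac12\Phi(r)=\sum_{a<\sqrt D}\sum_{b\in\mathcal B_a}\big(y_a-1+\psi(1-w_{a,b})-\psi(y_a-w_{a,b})\big).
$$
The summands $y_a-1$ add up to $\Psi(r)$. Split the remaining sum at $a=\sqrt D/r$ and use $\psi(\sqrt D/a-w_{a,b})=-\psi(-w_{a,-b})$. This bounds it by $4\Delta$.
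\end{pf}

Now let $X$ be large, fix $\nu\in\{0,1\}$ and write $D=4d+\nu$. We denote by $\E$ the average over the non-square $D\equiv\nu\pmod4$ in $(X/2,X]$, and proportions refer to this set. An integral without limits is taken over $d\in\hat{\mathbb Z}$ with respect to the Haar probability measure. Let $e(t)=e^{2\pi it}$. If $f(d)=\sum c_\alpha e(\alpha d)$, where $\alpha$ runs over distinct elements of $\mathbb Q/\mathbb Z$ with denominators at most $\sqrt X$, then the dual form of the large sieve inequality \cite[Ch.~7]{IK} gives
\begin{equation}\label{sieve}
\E|f|^2\ll\sum|c_\alpha|^2=\int|f|^2 .
\end{equation}
For $b=2t+\nu$, the condition $b\in\mathcal B_a$ reads $t^2+\nu t\equiv d\pmod a$. Therefore
\begin{align*}
\rho_h(a)&:=\sum_{b\in\mathcal B_a}e\Big(\frac{hb}{2a}\Big)=\sum_{j\bmod a}c_h(j,a)\,e\Big(-\frac{jd}a\Big),\\
c_h(j,a)&:=\frac1a\,e\Big(\frac{h\nu}{2a}\Big)\sum_{t\bmod a}e\Big(\frac{jt^2+j\nu t+ht}a\Big).
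\end{align*}
Let $g=\gcd(j,a)$. The substitution $t\mapsto t+a/g$ shows that $c_h(j,a)=0$ unless $g\mid h$. The usual estimate for Gauss sums gives $|c_h(j,a)|^2\leq2g/a$.

\begin{lem}\label{discrepancy}
We have $\E\,\Delta\ll_\epsilon X^{5/12+\epsilon}$.
\end{lem}

\begin{pf}
Let $h\geq1$. For fixed $g\mid h$, the fractions $j/a$ with $\gcd(j,a)=g$ are distinct modulo $1$, and each $a$ contributes at most $a/g$ of them. So \eqref{sieve} gives $\E|\sum_{a\in I}\rho_h(a)|^2\ll\tau(h)^2\,\#I$ for every set $I$ of integers in $[1,\sqrt X]$. Every interval $[1,A]$ is a union of $O(\log X)$ dyadic intervals of distinct lengths, so by Cauchy's inequality
$$
W_h:=\max_{A\leq\sqrt X}\Big|\sum_{a\leq A}\rho_h(a)\Big|\qquad\text{satisfies}\qquad\E\,W_h\ll\tau(h)X^{1/4}\log X.
$$

Let $H=X^{1/12}$. By Lemma \ref{PhiPsi}, $R(u)\ll uX^\epsilon$ for $u\leq\sqrt D$. So the $a\leq\sqrt D/H$ contribute $O(X^{1/2+\epsilon}/H)$ to $\Delta$. To the other $a$ we apply the Erd\H os--Tur\'an inequality in the form
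$$
\sup_y\Big|\sum_{i\leq J}\psi(y-\alpha_i)\Big|\ll\frac JH+\sum_{1\leq h\leq H}\frac1h\Big|\sum_{i\leq J}e(h\alpha_i)\Big|.
$$
The factor $e(h\sqrt D/(2a))$ has total variation $O(hH)$ on $a>\sqrt D/H$, and we remove it by partial summation. This gives $\Delta\ll X^{1/2+\epsilon}/H+H\sum_{h\leq H}W_h$, and the lemma follows.
\end{pf}

For $h=0$, the coefficient $c_0(j,a)$ depends only on $j/a$ modulo $1$. Collecting the fractions with exact denominator $n$, we obtain
$$
\rho(a)=\sum_{n\mid a}\beta(n),
$$
where the functions $\beta(n)$ of $d$ are orthogonal and $\int|\beta(n)|^2\leq2$. By M\"obius inversion $\beta$ is real and multiplicative, and $\beta(p)=(D/p)$ for odd primes $p$. For $u>0$ we define
$$
\kappa=\sum_{n\leq\sqrt X}\frac{\beta(n)}n,\qquad K(u)=-\sum_{n\leq\sqrt X}\beta(n)\Big\{\frac un\Big\},\qquad G(u)=\int_u^\infty K(t)\,\frac{dt}{t^2}.
$$
Then $R(u)=\kappa u+K(u)$ for $u\leq\sqrt X$, so
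\begin{equation}\label{PsiG}
\Psi(r)=\sqrt D\,\big(\kappa\log r+G(\sqrt D/r)-G(\sqrt D)\big).
\end{equation}
By \eqref{sieve} we have $\E|K(u)|\ll\min(u,\sqrt u)$, and hence
\begin{equation}\label{Gmean}
\E\sup_{t\geq u}|G(t)|\ll\begin{cases}u^{-1/2}&\text{if }u\geq1,\\ \log(2/u)&\text{if }u\leq1.\end{cases}
\end{equation}

The main point is that $G$ almost always takes a positive value that is not too small. As in the work of Baker and Montgomery \cite{BM} and Kalmynin \cite{K} on character sums, we detect the change of sign through an Euler product near the point $\frac12$. We control this product by polynomials in a sum over primes, in the spirit of \cite{RS}. Put
$$
V=18\Big\lfloor\frac{\log\log X}{40}\Big\rfloor,\qquad\sigma=\frac12+e^{-V},\qquad M=\sum_{n\leq\sqrt X}\frac{\beta(n)}{n^\sigma},
$$
so that $e^V\asymp(\log X)^{9/20}$.

\begin{lem}\label{Msmall}
For fixed $c>0$, the proportion of $D$ with $|M|\geq c$ is $O((\log X)^{-1/40})$.
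\end{lem}

\begin{pf}
Let $y=\exp(e^V)$ and $P=\sum_{p\leq y}\beta(p)p^{-\sigma}$. By Mertens' estimates,
$$
\sum_{p\leq y}p^{-2\sigma}=V+O(1),\qquad\sum_{p>y}p^{-2\sigma}=O(1).
$$
The series $M_\infty=\sum_{n\geq1}\beta(n)n^{-\sigma}$ converges in $L^2(\hat{\mathbb Z})$. It is the product of the independent factors $M_p=\sum_{j\geq0}\beta(p^j)p^{-j\sigma}$. We have $|\beta(p)|\leq1$, $\int\beta(p)=0$ and $\int\beta(p)^2=1+O(1/p)$. For $j\geq2$, $\beta(p^j)$ is orthogonal to all functions of $d$ modulo $p$. So for $-2\leq z\leq2$,
\begin{align*}
\int e^{z\beta(p)p^{-\sigma}}&=1+\tfrac12z^2p^{-2\sigma}+O(p^{-3/2}),\\
\int M_p^2\,e^{z\beta(p)p^{-\sigma}}&=1+(1+2z+\tfrac12z^2)\,p^{-2\sigma}+O(p^{-3/2}).
\end{align*}
Multiplying over $p$, with $z$ replaced by $0$ for $p>y$, we get
$$
\int e^{zP}\ll e^{z^2V/2},\qquad\int M_\infty^2\,e^{zP}\ll e^{(1+2z+z^2/2)V}.
$$
Consider the polynomials $B=(1-P/(2V))^{2V}$ and $C=(3P/V)^{V/18}$ in $P$. The inequality $|t|\leq e^{|t|-1}$ gives $B^2\leq e^{-2P}+e^{2P-8V}$ and $C^2\leq e^{|P|/3-V/9}$. Hence
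$$
\int M_\infty^2B^2\ll e^{-V},\qquad\int C^2\ll e^{-V/18}.
$$

The frequencies of $B$ and $C$ have denominators at most $y^{2V}$, and $|B|\leq y^{2V}$. Here $y^{2V}\leq\exp(\sqrt{\log X})$ for large $X$. Let $M'$ be the part of $M$ with $n\leq X^{1/4}$. By orthogonality, both $\int(M_\infty-M')^2$ and $\int(M-M')^2$ are
$$
\ll e^VX^{-e^{-V}/2}\ll\exp\big(-c'(\log X)^{11/20}\big)
$$
with an absolute constant $c'>0$. In particular $\int(M'B)^2\ll e^{-V}$. We may apply \eqref{sieve} to $M-M'$, $C$ and $M'B$, and we find
$$
\E(M-M')^2\ll e^{-V},\qquad\E\,C^2\ll e^{-V/18},\qquad\E(M'B)^2\ll e^{-V}.
$$
If $|P|>V/3$, then $C^2>1$. Otherwise $B^2\geq(5/6)^{4V}\geq e^{-3V/4}$. So by Markov's inequality the proportion of $D$ with $|M|\geq c$ is $\ll e^{-V}+e^{-V/18}+e^{-V/4}\ll(\log X)^{-1/40}$.
\end{pf}

\begin{lem}\label{positive}
Let $U=X^{1/20}$. For all $D$ outside a set of proportion $O((\log X)^{-1/40})$, there is $u_0\in[1/U,U]$ with $G(u_0)\geq1/U$.
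\end{lem}

\begin{pf}
Since $\int_0^\infty\{t\}t^{-1-\sigma}dt=-\zeta(\sigma)/\sigma$, we have
$$
\int_0^\infty G(u)u^{-\sigma}du=\frac1{1-\sigma}\int_0^\infty K(t)t^{-1-\sigma}dt=\frac{\zeta(\sigma)}{\sigma(1-\sigma)}\,M=O(|M|).
$$
On $[1,2)$ we have $R(u)=1$, so there $G(u)=1/u+\kappa\log u+\text{constant}$. As $1/u$ is not a linear combination of $1$ and $\log u$, it follows that $\int_1^2|G(u)|u^{-\sigma}du\geq c_0$ for an absolute constant $c_0>0$.

Let $T$ be the integral of $|G(u)|u^{-\sigma}$ over the positive $u$ outside $[1/U,U]$. By \eqref{Gmean},
$$
\E\,T\ll e^VU^{-e^{-V}}+U^{-1/4}\ll1/\log X .
$$
Suppose that $G<1/U$ on $[1/U,U]$. From $|G|=2\max(G,0)-G$ we obtain
$$
c_0\leq\int_0^\infty|G(u)|u^{-\sigma}du\leq2T+O(U^{-1/2})+O(|M|).
$$
So $T$ or $|M|$ exceeds a positive absolute constant. Markov's inequality and Lemma \ref{Msmall} bound the proportion of such $D$.
\end{pf}

\begin{thm}\label{closed}
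For all but $O(X/(\log X)^{1/40})$ positive non-square discriminants $D\leq X$, the formula \eqref{formula} holds, and $t_n(\eta_m)\asymp_De^{-\lambda_Dn}$ for every $m$ at which the minimum is attained.
\end{thm}

\begin{pf}
It suffices to treat $D\equiv\nu\pmod4$ in $(X/2,X]$ and to check the hypotheses of Proposition \ref{criterion}. Hypothesis (a) fails for $O(X^{5/6})$ values of $D$. We discard these and the exceptions of Lemma \ref{positive}. By Lemma \ref{discrepancy} and \eqref{Gmean}, after discarding a further proportion $O(X^{-1/60+\epsilon})$ we have
$$
\Delta\leq X^{1/2-1/15},\qquad|G(u)|\leq X^{-1/15}\quad\text{for all }u\geq\tfrac12X^{1/6}.
$$
Lemma \ref{PhiPsi} and \eqref{PsiG} now give
\begin{equation}\label{Fexp}
F(r)=-2(\mu^*-\kappa\sqrt D)\log r+2\sqrt D\,G(\sqrt D/r)+O(X^{13/30})\qquad(r\geq1).
\end{equation}
First take $r=\sqrt D/u_0$, which lies between $Y$ and $X$. There $F(r)\leq s/Y\ll X^{1/5}$ by \eqref{Flarge}, whereas $\sqrt D\,G(u_0)\gg X^{9/20}$. As $9/20>13/30$, we conclude that
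$$
\mu^*-\kappa\sqrt D\gg X^{9/20}/\log X .
$$
Next take $2\leq r\leq Y+1$. Then $\sqrt D/r\geq\frac12X^{1/6}$, so the middle term of \eqref{Fexp} is absorbed by the error term. Hence $-F(r)\gg X^{9/20}/\log X$, which gives (b).
\end{pf}

\section{Large discriminants and $L$-functions}

In this section $D$ tends to infinity through all non-square discriminants. We use Duke's theorem: the oriented closed geodesics attached to the primitive forms of discriminant $D$ become equidistributed in the unit tangent bundle of the modular surface (see \cite{Du} for fundamental $D$ and \cite{ELMV} in general). The same then holds for the geodesics of all forms in $\Q_D$. Indeed their total length $4\Lambda_D$ tends to infinity, and multiples of forms of bounded discriminant contribute a bounded length.

Describe a unit tangent vector by the endpoints $w,w'$ of its geodesic and an arc length $t$. The invariant measure $dw\,dw'\,dt/(w-w')^2$ gives the unit tangent bundle of the modular surface the volume $\pi^2/3$, and $4\Lambda_D/(\pi^2/3)=\bar\mu_D$. So, after unfolding, Duke's theorem says that
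$$
\frac1{\bar\mu_D}\,\#\{Q\in\Q_D\mid(w_Q,w'_Q)\in A\}\longrightarrow\iint_A\frac{dw\,dw'}{(w-w')^2}
$$
for every relatively compact set $A$ of pairs of distinct points of $\mathbb P^1(\mathbb R)$ whose boundary has measure zero. We take $A=\{w<0,\ 1<w'<r\}$ and $A=\{1<w'<2,\ w<w'-1\}$, and obtain
\begin{equation}\label{Duke}
\Phi(r)\sim2\bar\mu_D\log r,\qquad R(\sqrt D)\sim\bar\mu_D .
\end{equation}
By monotonicity, the first relation is uniform on $2\leq r\leq J$ for each fixed $J$.

\begin{thm}\label{asymptotic}
{\rm(i)} As $D\to\infty$,
$$
\lambda_D\sim\min_{m\in\mathbb Z,\ m\geq2}\ \frac{\log m}{\sum_{\omega\in\Omega_D}\min(\lfloor\omega\rfloor,m-1)} .
$$

{\rm(ii)} Suppose that there is $\vartheta<1$ such that no quadratic Dirichlet $L$-function has a zero with real part $>\vartheta$. Then $\lambda_D\sim\bar\lambda_D\sim(\log D)/s_D$.
\end{thm}

The hypothesis of (ii), with $\vartheta=7/8$, is contained in the main theorem of the preprint \cite{O}. None of our other results depends on it.

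\medskip
\begin{pf}
(i) Let $\mu'=\max_{m\geq2}\Phi(m)/(2\log m)$ and fix $J\geq3$. For $2\leq r\leq J$, \eqref{Duke} gives $\Phi(r)/(2\log r)\sim\Phi(2)/(2\log2)\leq\mu'$. For $r>J$, comparison with $\lceil r\rceil$ gives $\Phi(r)/(2\log r)\leq(1+1/J)\mu'$. So $\mu_D\leq(1+1/J+o(1))\mu'$ by Lemma \ref{tools}(i).

Conversely, for $m\leq J$ we have $\Phi(m)/(2\log m)\sim\bar\mu_D$, and $\bar\mu_D\leq\mu_D$ by Theorem \ref{typical}. For $m>J$ we have $m<\theta_m<m+1$, so $\Phi(m)/(2\log m)\leq(1+1/J)\mu(\theta_m)$. As $J$ is arbitrary, $\mu_D\sim\mu'$.

(ii) Write $D=D_0f^2$ with $D_0$ fundamental, and $\chi=\chi_{D_0}$. By \cite[Prop.~3]{Z77}, we have $Z(z):=\sum_a\rho(a)a^{-z}=\zeta(z)L_D(z)/\zeta(2z)$, where
$$
L_D(z)=L(z,\chi)\prod_{p^v\|f}\Big(\sum_{j=0}^vp^{j(1-2z)}-\chi(p)p^{-z}\sum_{j=0}^{v-1}p^{j(1-2z)}\Big).
$$
Fix $\vartheta'$ with $\max(\vartheta,\frac12)<\vartheta'<1$. The Borel--Carath\'eodory and three circles theorems, applied as in \cite[\S14.2]{T}, give $\log L(z,\chi)\ll(\log(D|z|+2))^c$ for $\mathrm{Re}\,z\geq\vartheta'$, with some $c<1$. The finite product is $O(D^\epsilon)$ in this half-plane. For real $z\geq1$, its factor at $p$ is at least $1-1/p$ and has derivative $O((\log p)/p)$. Using Cauchy's estimate for $L'/L$, we get
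\begin{gather*}
L_D(z)\ll(D|z|)^\epsilon\quad(\mathrm{Re}\,z\geq\vartheta'),\qquad L_D(1)\gg D^{-\epsilon},\\
L_D'(z)/L_D(z)=o(\log D)\quad(1\leq z\leq2).
\end{gather*}
Put $\kappa_D=L_D(1)/\zeta(2)$. Moving the line of integration to $\mathrm{Re}\,z=\vartheta'$ gives
$$
\int_0^uR(t)\,dt=\frac1{2\pi i}\int_{\mathrm{Re}\,z=2}\frac{Z(z)u^{z+1}}{z(z+1)}\,dz=\frac{\kappa_Du^2}2+O(D^\epsilon u^{1+\vartheta'}).
$$
Fix $0<\alpha<\frac14$. As $R$ is monotonic, it follows that $R(u)\sim\kappa_Du$ uniformly for $u\geq D^\alpha$. In particular $\bar\mu_D\sim\kappa_D\sqrt D$ by \eqref{Duke}. Once $D$ is large in terms of $\alpha$, we also have
$$
\int_0^{D^\alpha}R(u)\frac{du}{u^2}\leq\sum_{a\leq D^\alpha}\frac{\rho(a)}a\leq e\,Z\Big(1+\frac1{\alpha\log D}\Big)\ll\alpha\kappa_D\log D,
$$
with an absolute implied constant. The range $u<D^\alpha$ enters $\Psi(r)$ only if $\log r>\frac14\log D$. Since $\alpha$ is arbitrary, $\Psi(r)\sim\bar\mu_D\log r$ uniformly for $2\leq r\leq\sqrt D$.

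By Lemma \ref{PhiPsi} and \eqref{Duke}, $\Phi(r)=2\Psi(r)+O(\bar\mu_D)$. We use this for large $r$ and \eqref{Duke} for bounded $r$, and find that $\Phi(r)\sim2\bar\mu_D\log r$ uniformly for $2\leq r\leq\sqrt D$. As $\Phi$ is constant beyond $\sqrt D$, Lemma \ref{tools}(i) gives $\bar\mu_D\leq\mu_D\leq(1+o(1))\bar\mu_D$. Finally $s_D=\Phi(\sqrt D)\sim\bar\mu_D\log D$.
\end{pf}

\section{Remarks on the exceptional discriminants}

One might hope that Theorem \ref{closed} holds for all large $D$. This is not the case: when $D$ is close to a square, the numbers $\theta_m$ can give slower convergence than the $\eta_m$.

\begin{prop}
For infinitely many discriminants $D=n^2+4$, the exponent $\lambda_D$ is strictly smaller than the right hand side of \eqref{formula}.
\end{prop}

\begin{pf}
Here $s_D=\sum\tau(ij+1)$, summed over $i,j\geq0$ with $i+j=n$. Let $T$ be large and $A=T^{9/10}$. For $i,j\geq A$, the number $\tau(ij+1)$ is at least twice the number of divisors $a\leq A$ of $ij+1$. The congruence $ij\equiv-1\pmod a$ defines $\varphi(a)$ classes of pairs $(i,j)$. Each class has $(1+o(1))T^2/(2a^2)$ points with $i,j\geq A$ and $i+j\leq T$. Hence
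$$
\sum_{n\leq T}s_{n^2+4}\geq(1+o(1))\,T^2\sum_{a\leq A}\frac{\varphi(a)}{a^2}=\Big(\frac{27}{5\pi^2}+o(1)\Big)T^2\log T .
$$
As $27/(5\pi^2)>0.54$, infinitely many $n$ satisfy $s=s_{n^2+4}\geq1.05\,n\log n$. We show that $\mu_D>\mu^*$ for all large such $n$.

Let $Y\leq m\leq n$. Since $\theta_n\in\Omega_D$, the number $m+1/\theta_n\in(m,\theta_m]$ is a root of a simple form. So $\Phi(\theta_m)\geq\Phi(m)+1\geq(1+1/s)\Phi(m)$. On the other hand,
$$
\log\theta_m/\log\eta_m=1+O(D^{-2/3})=1+o(1/s).
$$
Therefore $\mu(\theta_m)>\Phi(m)/(2\log\eta_m)$.

Now let $m>n$. The largest root of a simple form is $\theta_n$, and it belongs only to $[1,-n,-1]$. So $\Phi(\theta_n)=s-1$. Moreover
$$
\frac{\log\eta_m}{\log\theta_n}\geq\frac{\log\eta_{n+1}}{\log\theta_n}=1+\frac{1+o(1)}{n\log n}>\frac s{s-1},
$$
and therefore $\mu(\theta_n)>\Phi(m)/(2\log\eta_m)$.
\end{pf}

For the exceptional discriminants, Theorem \ref{main} still identifies the optimal exponent and Remark \ref{compute} computes it to any accuracy. We have no general closed formula for them, and we leave open whether $x^*$ can always be taken to be a quadratic irrationality.

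\end{document}
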